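\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[T1]{fontenc}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\begin{document}

\title[Fej\'er points on non-smooth curves]{Marcinkiewicz--Zygmund inequalities on non-smooth curves with an application to interpolation at Fej\'er points}
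\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Lagrange interpolation at the Fej\'er points of a Jordan curve converges in $L^p$, $1<p<\infty$, if the curve is $C^1$, convex, or piecewise $C^1$ without cusps.
No modulus of continuity is imposed on the tangent.
On a Lipschitz curve with a single non-smooth point, a subsequence of the interpolants can tend to infinity everywhere inside the curve.
Moving each node by at most half a step restores convergence on every chord-arc curve.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns polynomial interpolation on a rectifiable Jordan curve $\Gamma$ with interior $G$.
Let $\Psi$ map $\{\abs\zeta>1\}$ conformally onto the exterior of $\Gamma$, with $\Psi(\infty)=\infty$ and $\Psi'(\infty)>0$, and put $\gamma(t)=\Psi(e^{2\pi it})$.
The \emph{Fej\'er points} of order $n$ are $z_k=\gamma(k/n)$, $k\in\bZ/n\bZ$.
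We write $L_nf$ for the polynomial of degree less than $n$ that agrees with $f$ at these points, and $A(G)$ for the algebra of functions continuous on $\overline G$ and holomorphic in $G$.

Fej\'er \cite{Fej18} showed that $L_nf\to f$ uniformly if $f$ is holomorphic in a neighbourhood of $\overline G$, whatever the curve.
For general $f\in A(G)$ uniform convergence fails already on the circle.
There one has convergence in $L^p$ instead, by the inequalities of Marcinkiewicz and Zygmund \cite{MZ37}.
The problem of finding the curves on which $L_nf\to f$ for all $f\in A(G)$, either inside $G$ or in the mean on $\Gamma$, goes back to Curtiss.
He proved convergence inside sufficiently smooth curves \cite{Cur35,Cur41} and mean convergence on analytic curves \cite{Cur65}; see also \cite[Chapter II]{Gai87}.
The hypothesis for mean convergence was lowered to $C^{2+\delta}$ by Al'per and Kalinogorskaya \cite{AK69} and to $C^{1+\delta}$ by Shen and Zhong \cite{SZ89}.
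Interpolation on piecewise smooth curves was studied by Zhong \cite{Zho94} and by Zhong and Zhu \cite{ZZ95}.
We know of no earlier result that covers all $C^1$ curves, and of no earlier Lipschitz counterexample.

For smooth curves one compares the node polynomial $\omega_n(z)=\prod_k(z-z_k)$ with $\zeta^n-1$, where $z=\Psi(\zeta)$, up to bounded factors.
Such a comparison needs quantitative continuity of $\Psi'$, whereas on a $C^1$ curve $\Psi'$ may be unbounded.
It is known that less is required: in the spirit of Pavlov's theorem on bases of exponentials, what matters is a Muckenhoupt condition for $\abs{\omega_n}^p$, see \cite{ZZ95,LS97,CZ99}.
The difficulty is to verify this condition on a rough curve.

We cut $\Gamma$ into the \emph{cells}
\[
\Gamma_k=\gamma(J_k),\qquad J_k=\Big[\frac{k-1/2}{n},\frac{k+1/2}{n}\Big),
\]
and compare each node with the barycentre of its cell with respect to harmonic measure.
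Up to local terms, $\log\abs{\omega_n}$ is the real part of the Cauchy integral of the resulting defects.
If the defects are small on average, as in Avdonin's theorem \cite{Avd74}, then this integral is the sum of a bounded function and a function with small $\BMO$ norm.
That is enough for the Muckenhoupt condition.
Barycentres are a familiar tool for discretizing logarithmic potentials, see \cite{LM01,AN19}.

Call an arc $A$ \emph{$\eta$-flat} if it lies within distance $\eta\diam A$ of a straight line.
Call a chord-arc curve \emph{tame} if for every $\eta>0$ it can be cut into finitely many arcs all of whose subarcs are $\eta$-flat.
A rectifiable Jordan curve is tame if its unit tangent has one-sided limits at every point and these are never opposite.
Indeed, such a curve is locally a Lipschitz graph, and it splits into finitely many open arcs on which the tangent oscillates by at most $\eta$.
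In particular $C^1$ curves, convex curves, and piecewise $C^1$ curves without cusps are tame.
So are the asymptotically smooth curves of \cite{Pom92}, which may spiral.

\begin{theorem}
\label{thm:MZ}
Let $\Gamma$ be tame, $1<p<\infty$, and $w\in A_p(\Gamma)$.
Then there is a constant $C$ such that for every $n$ and every polynomial $P$ of degree less than $n$ the Fej\'er points satisfy
\begin{equation}
\label{eq:MZ}
C^{-1}\int_\Gamma\abs P^pw\dif s\leq\sum_k\abs{P(z_k)}^p\,w(\Gamma_k)\leq C\int_\Gamma\abs P^pw\dif s.
\end{equation}
\end{theorem}

Convergence follows by a standard argument, given in Section~\ref{sec:cons}.

\begin{cor}
\label{cor:conv}
Under the same hypotheses, every $f\in A(G)$ satisfies
\[
\norm{f-L_nf}_{L^p(w)}\lesssim_{p,w}\inf_{\deg P<n}\norm{f-P}_{L^\infty(\Gamma)}\longrightarrow0,
\]
and $L_nf\to f$ locally uniformly in $G$.
The Lebesgue constants of the Fej\'er points are $O(n^\epsilon)$ for every $\epsilon>0$.
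\end{cor}

One cannot replace $C^1$ by Lipschitz, even for convergence at a single interior point.

\begin{theorem}
\label{thm:div}
There are a Lipschitz Jordan curve $\Gamma$ that is $C^\infty$ away from one point, a function $f\in A(G)$, and a sequence $n_j\to\infty$ such that $\abs{L_{n_j}f}\to\infty$ locally uniformly in $G$.
\end{theorem}

The divergence comes from a resonance between the curve and the exact positions of the nodes, and it can always be removed.

\begin{theorem}
\label{thm:nodes}
On every chord-arc curve one can choose nodes $z_k\in\Gamma_k$, for all $n$, such that \eqref{eq:MZ} and Corollary~\ref{cor:conv} hold for all $1<p<\infty$ and all $w\in A_p(\Gamma)$.
The Lebesgue constants of these nodes are $O(\log n)$.
\end{theorem}

Theorems \ref{thm:MZ} and \ref{thm:div} settle Curtiss's problem on the scale of smoothness classes.
We do not treat cusps, and we do not claim that tameness is necessary for an individual curve.

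\section{Notation and preliminaries}

We rescale the curve so that $\Psi(\zeta)=\zeta+O(1)$ at infinity.
The image of $\dif t$ under $\gamma$ is the equilibrium measure, and hence
\begin{equation}
\label{eq:equil}
\int_0^1\log\abs{z-\gamma(t)}\dif t=0,\qquad z\in\overline G.
\end{equation}
Implicit constants may depend on $\Gamma$ and on the indicated parameters, but never on $n$.
The length of an arc $A$ is $\ell(A)$.

\subsection{Chord-arc curves and the Cauchy integral}
The curve $\Gamma$ is \emph{chord-arc} if the shorter arc between any $x,y\in\Gamma$ has length $\lesssim\abs{x-y}$.
Its arclength parametrization is then bi-Lipschitz.
So the classes $A_p(\Gamma)$, the space $\BMO$, and the maximal operator $\cM$, all defined with subarcs, behave as on the circle.
Put
\[
Tg(x)=\mathrm{p.v.}\int_\Gamma\frac{g(y)}{x-y}\dif s(y),\qquad
T^\sharp g(x)=\sup_{r>0}\abs[\Big]{\int_{\abs{x-y}>r}\frac{g(y)}{x-y}\dif s(y)}.
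\]

\begin{lemma}
\label{lem:known}
Let $\Gamma$ be chord-arc and $1<p<\infty$.
\begin{enumerate}
\item The operator $T$ is bounded on $L^2(\Gamma)$ and from $L^\infty$ to $\BMO$.
\item For $v\in A_p$ the operators $T^\sharp$ and $\cM$ are bounded on $L^p(v)$, with bounds depending only on $\Gamma$, $p$, and $[v]_{A_p}$.
\item For every $w\in A_p$ there are $c,C>0$ such that $[we^{pW}]_{A_p}\leq C$ for all real $W$ with $\norm W_{\BMO}\leq c$.
\end{enumerate}
\end{lemma}

For the first part see \cite{Dav84}.
The second is the theorem of Coifman and Fefferman \cite{CF74}; a version on metric measure spaces with explicit dependence on the weight is \cite[Corollary 1.3]{VZ18}.
The third follows from the reverse H\"older and John--Nirenberg inequalities, as in \cite{CRW76}.

\subsection{Regular partitions}
A chord-arc curve is a quasicircle.
Hence $\Psi$ extends to a quasiconformal homeomorphism of $\bC$, and both $\Psi$ and $\Phi=\Psi^{-1}$ are quasisymmetric with a distortion function of power type \cite{Pom92,Hei01}.
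Since arcs have length comparable to their diameter, there is $\alpha\in(0,1]$ such that
\begin{equation}
\label{eq:qs}
\Big(\frac{\abs J}{\abs I}\Big)^{1/\alpha}\lesssim\frac{\ell(\gamma(J))}{\ell(\gamma(I))}\lesssim\Big(\frac{\abs J}{\abs I}\Big)^{\alpha}
\end{equation}
for all intervals $J\subset I\subset\bR/\bZ$.
Moreover $\abs{\gamma(t)-\gamma(t')}\sim\ell(\gamma([t,t']))$ for $0<t'-t\leq1/2$.

\begin{defin}
A partition of $\Gamma$ into at least $10$ cyclically numbered arcs $\Gamma_k$ is \emph{regular} if the lengths of their parameter intervals differ by at most a factor $2$.
We write $\ell_k=\ell(\Gamma_k)$ and $\rho_{jk}=\dist(\Gamma_j,\Gamma_k)$, and $d(j,k)$ for the cyclic distance between indices.
\end{defin}

The cells form a regular partition if $n\geq10$.
By \eqref{eq:qs}, neighbouring arcs of a regular partition have comparable lengths.
Fix $j$, and for $m\geq1$ let $A_m$ be the union of the $\Gamma_k$ with $d(j,k)\leq2^{m+1}$.
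If $2^m\leq d(j,k)<2^{m+1}$, $x\in\Gamma_j$, and $y\in\Gamma_k$, then \eqref{eq:qs} also gives
\begin{equation}
\label{eq:annuli}
\abs{x-y}\sim\rho_{jk}\sim\ell(A_m),\qquad\ell_j+\ell_k\lesssim2^{-\alpha m}\ell(A_m).
\end{equation}

\begin{lemma}
\label{lem:tails}
For every regular partition, every $g\in L^1(\Gamma)$, and $x\in\Gamma_j$ we have
\begin{gather}
\label{eq:tail}
\sum_{d(j,k)\geq2}\frac{\ell_j+\ell_k}{\rho_{jk}^2}\int_{\Gamma_k}\abs g\dif s\lesssim\cM g(x),\\
\label{eq:discrete}
\abs[\Big]{\sum_{d(j,k)\geq2}\frac1{x-y_k}\int_{\Gamma_k}g\dif s}\lesssim T^\sharp g(x)+\cM g(x),
\end{gather}
where the points $y_k\in\Gamma_k$ are arbitrary.
\end{lemma}

\begin{proof}
By \eqref{eq:annuli}, the terms of \eqref{eq:tail} with $2^m\leq d(j,k)<2^{m+1}$ contribute $\lesssim2^{-\alpha m}\cM g(x)$.
For $d(j,k)\geq2$, $x,x'\in\Gamma_j$, and $y,y'\in\Gamma_k$ we have
\begin{equation}
\label{eq:kernel}
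\abs[\Big]{\frac1{x-y}-\frac1{x'-y'}}\lesssim\frac{\ell_j+\ell_k}{\rho_{jk}^2}.
\end{equation}
So, up to an error $O(\cM g(x))$, the sum in \eqref{eq:discrete} is the integral of $g(y)/(x-y)$ over the complement of $\Gamma_{j-1}\cup\Gamma_j\cup\Gamma_{j+1}$.
This union contains $\Gamma\cap B(x,c\ell_j)$ and lies in $B(x,C\ell_j)$, which gives \eqref{eq:discrete}.
\end{proof}

\section{Marcinkiewicz--Zygmund inequalities}

In this section $\Gamma$ is chord-arc, $n\geq10$, and $\Gamma_k$ are the cells.
Their barycentres are
\[
b_k=n\int_{J_k}\gamma(t)\dif t.
\]
We call nodes $z_k=\gamma(t_k)$ \emph{admissible} if $t_k\in J_k$ and consecutive $t_k$ are at least $1/(10n)$ apart.
The Fej\'er points are admissible.
We always have $\abs{b_k-z_k}\leq\ell_k$.

\subsection{Polynomials on cells}
The second inequality in \eqref{eq:MZ} does not depend on the positions of the nodes.

\begin{lemma}
\label{lem:upper}
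If $w\in A_p$ and $\deg P<n$, then
\[
\sum_jw(\Gamma_j)\sup_{\Gamma_j}\abs P^p\lesssim_{p,w}\int_\Gamma\abs P^pw\dif s.
\]
\end{lemma}

\begin{proof}
Let $x,y\in\Gamma_j$ and $D=B(y,\ell_j)$.
Quasisymmetry of $\Phi$ gives $\abs\Phi\leq1+C/n$ on $D$, so $\abs\Phi^n\lesssim1$ there.
Apply Cauchy's formula to $P$ in $G$, and to $P\Phi^{-n}$, which vanishes at infinity, in the exterior.
We obtain functions $g_1,g_2$ on $\Gamma$, independent of $j$, with $\abs{g_1}=\abs{g_2}=\abs P$ and
\[
\abs{P(z)}\lesssim\sum_{\nu=1,2}\abs[\Big]{\int_\Gamma\frac{g_\nu(y')}{z-y'}\dif s(y')},\qquad z\in D\setminus\Gamma.
\]
Since $\abs{z-x}\leq2\ell_j$, the part of the integral over $\abs{y'-x}>10\ell_j$ is $\lesssim T^\sharp g_\nu(x)+\cM P(x)$.
The area mean over $z\in D$ of the modulus of the remaining part is
\[
\lesssim\ell_j^{-1}\int_{\abs{y'-x}\leq10\ell_j}\abs{P(y')}\dif s(y')\lesssim\cM P(x).
\]
As $\abs{P(y)}$ is at most the area mean of $\abs P$ over $D$, we conclude that
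\[
\sup_{\Gamma_j}\abs P\lesssim T^\sharp g_1+T^\sharp g_2+\cM P\quad\text{on }\Gamma_j.
\]
Now use Lemma~\ref{lem:known}(2).
\end{proof}

\subsection{The node polynomial}
For admissible nodes put $\omega(z)=\prod_k(z-z_k)$ and
\[
U(x)=\re\sum_{d(j,k)\geq2}\frac{b_k-z_k}{x-z_k},\qquad x\in\Gamma_j.
\]

\begin{lemma}
\label{lem:omega}
For $x\in\Gamma_j$ we have
\begin{equation}
\label{eq:omega}
\abs{\omega(x)}\sim e^{U(x)}\prod_{d(j,k)\leq1}\frac{\abs{x-z_k}}{\ell_j},
\qquad
\abs{\omega'(z_j)}\sim\frac{e^{U(z_j)}}{\ell_j}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:equil},
\[
\log\abs{\omega(x)}=\sum_k\Big(\log\abs{x-z_k}-n\int_{J_k}\log\abs{x-\gamma(t)}\dif t\Big).
\]
Suppose $d(j,k)\geq2$, and put $u=(\gamma(t)-z_k)/(x-z_k)$ for $t\in J_k$.
Then $\abs u\lesssim\ell_k/\rho_{jk}\lesssim1$ and $\abs{1-u}\sim1$ by \eqref{eq:annuli}.
Thus $-\log\abs{1-u}=\re u+O(\abs u^2)$, and the $k$-th term equals
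\[
\re\frac{b_k-z_k}{x-z_k}+O\big(\ell_k^2/\rho_{jk}^2\big).
\]
The errors add up to $O(1)$ by \eqref{eq:tail} with $g=1$.

Suppose $d(j,k)\leq1$, and write $x=\gamma(t_x)$.
For $t\in J_k$ we have
\[
\ell_j(n\abs{t-t_x})^{1/\alpha}\lesssim\abs{x-\gamma(t)}\lesssim\ell_j,
\]
so the mean of $\log\abs{x-\gamma(t)}$ over $J_k$ is $\log\ell_j+O(1)$.
This proves the first estimate.
For the second, divide by $\abs{x-z_j}$, let $x\to z_j$ within $\Gamma_j$, and note that $\abs{z_j-z_{j\pm1}}\sim\ell_j$ by admissibility.
\end{proof}

\subsection{Balanced nodes}
We call admissible nodes \emph{$(M,\epsilon)$-balanced} if
\begin{equation}
\label{eq:balanced}
\abs[\Big]{\sum_{k\in I}(b_k-z_k)}\leq\epsilon\sum_{k\in I}\ell_k
\end{equation}
for every set $I$ of consecutive indices with $M\leq\#I\leq2M$.
In the next lemma it is essential that $\epsilon$ does not depend on $M$.

\begin{lemma}
\label{lem:balanced}
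For every $1<p<\infty$ and $w\in A_p$ there is $\epsilon\in(0,1)$ with the following property.
For every integer $M\geq1$ and all $n\geq20M$, all $(M,\epsilon)$-balanced nodes satisfy \eqref{eq:MZ} with a constant $C=C(\Gamma,p,w,M)$.
\end{lemma}

\begin{proof}
Group the cells into \emph{blocks}, each consisting of between $M$ and $2M$ consecutive cells.
The blocks form a regular partition.
On each block $B$ let $\beta$ be the constant determined by
\[
\int_B\beta\dif s=\sum_{\Gamma_k\subset B}(b_k-z_k).
\]
Then $\abs\beta\leq\epsilon$, so $V=\re T\beta$ satisfies $\norm V_{\BMO}\lesssim\epsilon$.
Let $W$ be the function that equals the arclength mean $\langle V\rangle_{\Gamma_j}$ on each cell $\Gamma_j$.
We claim that
\begin{equation}
\label{eq:UW}
\norm W_{\BMO}\lesssim\epsilon,\qquad\norm{U-W}_\infty\lesssim_M1.
\end{equation}

On an arc contained in two neighbouring cells, $W$ oscillates by $\lesssim\norm V_{\BMO}$, because these cells have comparable lengths.
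Any other arc $A$ contains a cell.
The union $A'$ of the cells that meet $A$ then has $\ell(A')\lesssim\ell(A)$, and
\[
\int_{A'}\abs{W-\langle V\rangle_{A'}}\dif s\leq\int_{A'}\abs{V-\langle V\rangle_{A'}}\dif s\lesssim\epsilon\,\ell(A).
\]
This proves the first claim.

Now let $x,x'\in\Gamma_j\subset B$, and let $B^*$ be the union of $B$ and its two neighbouring blocks.
At most $6M$ terms of $U(x)$ come from cells in $B^*$, and each of them is $O(1)$.
Since $T$ is bounded on $L^2$,
\[
\abs{\langle T(\beta\1_{B^*})\rangle_{\Gamma_j}}\lesssim(\ell(B^*)/\ell_j)^{1/2}\lesssim_M1.
\]
For a block $B'\not\subset B^*$, the definition of $\beta$ and \eqref{eq:kernel}, applied to the partition into blocks, give
\[
\abs[\Big]{\sum_{\Gamma_k\subset B'}\frac{b_k-z_k}{x-z_k}-\int_{B'}\frac{\beta(y)}{x'-y}\dif s(y)}
\lesssim\frac{(\ell(B)+\ell(B'))\,\ell(B')}{\dist(B,B')^2}.
\]
The sum over $B'$ is $O(1)$ by \eqref{eq:tail}.
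Averaging over $x'\in\Gamma_j$ completes the proof of \eqref{eq:UW}.

By Lemma~\ref{lem:known}(3) we can choose $\epsilon=\epsilon(\Gamma,p,w)$ so that $v=we^{pW}$ has $[v]_{A_p}\lesssim_{p,w}1$.
Given $P$ of degree less than $n$, let
\[
g=\sum_kg_k\1_{\Gamma_k},\qquad g_k=\frac{P(z_k)}{\omega'(z_k)\ell_k}.
\]
By \eqref{eq:omega} and \eqref{eq:UW} we have $\abs g\sim_M\abs{P(z_k)}e^{-W}$ on $\Gamma_k$.
Lagrange's formula reads
\[
P(x)=\omega(x)\sum_k\frac{g_k\ell_k}{x-z_k}.
\]
Let $x\in\Gamma_j$.
By \eqref{eq:omega}, each term with $d(j,k)\leq1$ contributes $\lesssim e^{U(x)}\abs{g_k}\lesssim e^{U(x)}\cM g(x)$.
For the other terms use $\abs{\omega(x)}\lesssim e^{U(x)}$ and \eqref{eq:discrete}.
The result is
\[
\abs P\lesssim_Me^W(T^\sharp g+\cM g)\quad\text{on }\Gamma.
\]
Hence Lemma~\ref{lem:known}(2) gives
\[
\int_\Gamma\abs P^pw\dif s\lesssim_{p,w,M}\int_\Gamma\abs g^pv\dif s\sim_{p,M}\sum_k\abs{P(z_k)}^pw(\Gamma_k).
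\]
The opposite inequality is contained in Lemma~\ref{lem:upper}.
\end{proof}

\subsection{Flat arcs}
Where the curve is flat, a Fej\'er point is close to the barycentre of its cell.

\begin{lemma}
\label{lem:flat}
For every $\epsilon>0$ there is an integer $m\geq1$ with the following property.
If $n\geq10m$ and the arc $\gamma([\frac{k-m}n,\frac{k+m}n])$ is $m^{-1-1/\alpha}$-flat, then $\abs{b_k-\gamma(k/n)}\leq\epsilon\ell_k$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $(n,k)$ for every $m$.
Put
\[
F_m(u)=\frac{\Psi(e^{2\pi i(k+u)/n})-\gamma(k/n)}{\ell_k},\qquad u\in\bC,\ \abs u\leq m.
\]
The map $u\mapsto ne^{2\pi iu/n}$ is bi-Lipschitz on $\{\abs u\leq n/10\}$ with absolute constants.
So the $F_m$ are uniformly quasisymmetric, with $F_m(0)=0$ and $\abs{F_m(1)}\sim1$.
A subsequence therefore converges locally uniformly to a quasisymmetric homeomorphism $F$ of $\bC$, which is holomorphic in the lower half-plane.

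By \eqref{eq:qs} the arc $F_m([-m,m])$ has diameter $\lesssim m^{1/\alpha}$, so it lies within $O(1/m)$ of a line.
Thus $F$ maps $\bR$ into a line, and onto it because $F$ is proper.
It follows that $F$ maps the lower half-plane conformally onto a half-plane and fixes infinity.
Hence $F(u)=cu$ on $\bR$, and along the subsequence
\[
\frac{b_k-\gamma(k/n)}{\ell_k}=\int_{-1/2}^{1/2}F_m(u)\dif u\longrightarrow0.
\]
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:MZ}}
Take $\epsilon$ from Lemma~\ref{lem:balanced}, and take $m$ from Lemma~\ref{lem:flat} applied with $\epsilon/2$.
Cut $\Gamma$ at finitely many points, say $r$, into arcs all of whose subarcs are $m^{-1-1/\alpha}$-flat.
For $n\geq10m$ we then have $\abs{b_k-z_k}\leq\epsilon\ell_k/2$ for all but at most $r(2m+1)$ indices $k$.

Let $I$ consist of at least $M$ consecutive indices.
By \eqref{eq:qs}, every $k\in I$ has $\ell_k\lesssim M^{-\alpha}\sum_{j\in I}\ell_j$.
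Therefore
\[
\sum_{k\in I}\abs{b_k-z_k}\leq\Big(\frac\epsilon2+Cr(2m+1)M^{-\alpha}\Big)\sum_{k\in I}\ell_k.
\]
For a sufficiently large fixed $M$, the Fej\'er points are thus $(M,\epsilon)$-balanced for all large $n$, and Lemma~\ref{lem:balanced} applies.
For each of the finitely many remaining $n$, \eqref{eq:MZ} compares two norms on a finite-dimensional space. \qed

\section{Consequences for interpolation}
\label{sec:cons}

We prove Corollary~\ref{cor:conv}, using only \eqref{eq:MZ} and Lemma~\ref{lem:upper}.
The first inequality in \eqref{eq:MZ} gives $\norm{L_nf}_{L^p(w)}\lesssim_{p,w}\norm f_\infty$ for every $f\in C(\Gamma)$.
If $\deg P<n$, then
\[
f-L_nf=(f-P)-L_n(f-P),
\]
which yields the stated estimate.
Its right-hand side tends to zero because polynomials are dense in $A(G)$, by Walsh's theorem.
Taking $w=1$ and applying Cauchy's formula, we get locally uniform convergence in $G$.

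Finally, $\ell_j\gtrsim n^{-1/\alpha}$ by \eqref{eq:qs}.
So Lemma~\ref{lem:upper} with $w=1$ gives
\[
\norm{L_nf}_\infty\lesssim_pn^{1/(\alpha p)}\norm{L_nf}_{L^p}\lesssim_pn^{1/(\alpha p)}\norm f_\infty,
\]
where $p$ is arbitrarily large. \qed

\section{Divergence on a Lipschitz curve}

We attach long slanted teeth to the circle, with one Fej\'er point at the bottom of each gap between them.
The defects $b_k-z_k$ then have a large tangential component.
At an end of the row of teeth this makes $\omega_n$ very small.

\subsection{A class of Lipschitz curves}
Put
\[
\Lambda(\zeta)=\frac{1+i}2\sum_{m=1}^N\Big(1-\frac m{N+1}\Big)\frac{\zeta^m}m,\qquad q(\zeta)=\zeta\Lambda'(\zeta),
\]
where $N$ is fixed so large that $\Lambda(1)=(1+i)\lambda$ with $\lambda\geq16$.
Since the Fej\'er kernel is non-negative, $\re((1-i)q)\geq-1/2$ on the unit circle.
With $\norm q_\infty$ the maximum over that circle, let
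\[
K=\{\sigma\in\bC:\re((1-i)\sigma)\geq1/3,\ \abs\sigma\leq2+\norm q_\infty\}.
\]
This compact convex set lies in a sector of opening less than $\pi$, and
\begin{equation}
\label{eq:K}
1+aq(\zeta)+e\in K\qquad\text{for }0\leq a\leq1,\ \abs\zeta=1,\ \abs e\leq1/10.
\end{equation}
Let $\cH_0$ consist of the polynomials $H$ in $1/\zeta$ without constant term such that $1+\zeta H'(\zeta)\in K$ for $\abs\zeta=1$.
Let $\cH$ be the closure of $\cH_0$ in the uniform norm on $\{\abs\zeta\geq1\}$.

For $H\in\cH_0$, the maximum principle shows that the derivative of $F(s)=s+H(e^s)$ lies in $K$ whenever $\re s\geq0$.
By convexity, all difference quotients of $F$ on this half-plane lie in $K$.
This property passes to $H\in\cH$.
Consequently $F$ is bi-Lipschitz, and $F(i\bR)$ is a rotated Lipschitz graph.
Since $F(s+2\pi i)=F(s)+2\pi i$, the function $\Psi_H(\zeta)=\zeta e^{H(\zeta)}$ is injective on $\{\abs\zeta\geq1\}$.
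It is therefore the normalized exterior map of a Lipschitz Jordan curve $\Gamma_H$.

For the Fej\'er points of $\Gamma_H$ put
\[
S_n(H)=\sum_k\frac1{\abs{\omega_n'(z_k)}}.
\]
For fixed $n$ this is a continuous function of $H\in\cH$.
Expanding $1/\omega_n$ in partial fractions, we see that
\begin{equation}
\label{eq:Sn}
S_n(H)\geq\frac{\min_k\abs{z-z_k}}{\abs{\omega_n(z)}}
\end{equation}
for every $z$ that is not a node.

\subsection{Adding teeth}
We identify functions of $t\in\bR/\bZ$ with functions of $\zeta=e^{2\pi it}$.
For a smooth function $\phi$, let $\phi^{[n]}$ be its Fourier sum of degree $n-1$, and put
\[
h_{\phi,n}(\zeta)=-\frac1n\phi^{[n]}(\zeta)\Lambda(\zeta^{-n}).
\]
This is a polynomial in $1/\zeta$ without constant term.
On the unit circle, as $n\to\infty$,
\begin{equation}
\label{eq:teeth}
h_{\phi,n}=-\frac1n\phi\,\Lambda(\zeta^{-n})+r_{\phi,n},\qquad\zeta h_{\phi,n}'=\phi\,q(\zeta^{-n})+O_\phi(1/n),
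\end{equation}
where every $C^m$ norm of $r_{\phi,n}$ decays faster than any power of $n$.

\begin{lemma}
\label{lem:teeth}
Let $H\in\cH_0$ and $R>0$, and let $I=[t_0,t_1]\subset(0,1)$ be an interval on which $\abs{\zeta H'}\leq1/10$.
Then there is a smooth $\phi$ supported in $I$, with $0\leq\phi\leq1$, such that $S_n(H+h_{\phi,n})>R$ for all sufficiently large $n$ with $H+h_{\phi,n}\in\cH_0$.
\end{lemma}

\begin{proof}
Let $\gamma(t)=\Psi_H(e^{2\pi it})$ parametrize the analytic curve $\Gamma_H$, and fix $z$ inside it.
The Fej\'er points of the perturbed curve are
\[
z_k=\gamma(k/n)\Big(1-\frac{\Lambda(1)\phi(k/n)}n+O(n^{-2})\Big).
\]
The function $\log\abs{z-\gamma(t)}$ is smooth and periodic, and has mean zero by \eqref{eq:equil}.
Hence $\sum_k\log\abs{z-\gamma(k/n)}\to0$.
Taylor's formula now gives, for the node polynomial of the perturbed curve,
\begin{equation}
\label{eq:limit}
\lim_{n\to\infty}\log\abs{\omega_n(z)}=u_\phi(z):=\re\Big(\Lambda(1)\int_0^1\frac{\phi(t)\gamma(t)}{z-\gamma(t)}\dif t\Big).
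\end{equation}

We examine $u_{\1_I}(z)$ as $z$ approaches $a=\gamma(t_0)$ along the inner normal.
We have $\gamma'=2\pi i\gamma\sigma$, where $\sigma=1+\zeta H'$.
For $t\in I$ we also have $\abs{\sigma(t)-\sigma(t_0)}\lesssim_{H,I}\abs{z-\gamma(t)}$.
Therefore
\begin{align*}
\int_I\frac{\gamma(t)}{z-\gamma(t)}\dif t
&=\frac1{2\pi i\sigma(t_0)}\int_I\frac{\gamma'(t)}{z-\gamma(t)}\dif t+O_{H,I}(1)\\
&=\frac{\log\abs{z-a}}{2\pi i\sigma(t_0)}+O_{H,I}(1).
\end{align*}
Since $\abs{1/\sigma(t_0)-1}\leq1/9$,
\[
\re\frac{\Lambda(1)}{2\pi i\sigma(t_0)}=\frac\lambda{2\pi}\re\frac{1-i}{\sigma(t_0)}\geq\frac{16}{2\pi}\Big(1-\frac{\sqrt2}9\Big)>2.
\]
Thus $e^{u_{\1_I}(z)}\lesssim_{H,I}\abs{z-a}^2$, while $\dist(z,\Gamma_H)=\abs{z-a}$ for $z$ near $a$.
We can therefore fix $z$ with $\dist(z,\Gamma_H)e^{-u_{\1_I}(z)}>R$.
This strict inequality persists when $\1_I$ is replaced by a smooth $\phi$ that is supported in $I$, takes values in $[0,1]$, and is close enough to $\1_I$ in $L^1$.
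The nodes lie within $O(1/n)$ of $\Gamma_H$, so \eqref{eq:Sn} and \eqref{eq:limit} finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:div}}
Fix disjoint closed intervals $I_j\subset(0,1)$ that accumulate only at $0$.
Starting from $H_0=0$, we construct $H_j=H_{j-1}+h_j\in\cH_0$, where $h_j=h_{\phi_j,m_j}$, the function $\phi_j$ is supported in $I_j$, $0\leq\phi_j\leq1$, and $m_j>m_{j-1}$.
We require that
\begin{enumerate}
\item $\abs{\zeta h_j'-\phi_jq(\zeta^{-m_j})}\leq2^{-j}/10$ on the unit circle,
\item $\norm{r_{\phi_j,m_j}}_{C^j}\leq2^{-j}$,
\item $\norm{h_j}_\infty\leq2^{-j}\min(1,\delta_1,\dots,\delta_{j-1})$,
\item $S_{m_j}(H_j)>j$.
\end{enumerate}
Here $\delta_j>0$ is chosen after step $j$, so that $S_{m_j}(H)>j$ for all $H\in\cH$ with $\norm{H-H_j}_\infty\leq\delta_j$.

At step $j$, condition (1) for the earlier steps gives $\abs{\zeta H_{j-1}'}\leq1/10$ on $I_j$.
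So we may take $\phi_j$ from Lemma~\ref{lem:teeth} with $R=j$.
By \eqref{eq:teeth}, conditions (1)--(3) hold for all large $m_j$.
Since the supports are disjoint, (1) and \eqref{eq:K} imply that $H_j\in\cH_0$.
Then (4) holds for large $m_j$ as well.

By (3), the $H_j$ converge to some $H\in\cH$ with $S_{m_j}(H)>j$ for all $j$.
By (2) and \eqref{eq:teeth}, $H$ is smooth on the circle away from $\zeta=1$.
Thus $\Gamma=\Gamma_H$ is a Lipschitz curve that is $C^\infty$ away from one point, and $S_n=S_n(H)$ is unbounded.

It remains to construct $f$.
We first claim that for every compact $E\subset G$ there is $c_E>0$ such that, for every $n$, some polynomial $P$ satisfies
\begin{equation}
\label{eq:hump}
\norm P_{L^\infty(\Gamma)}\leq2,\qquad\abs{L_nP}\geq c_ES_n\quad\text{on }E.
\end{equation}
Cut $\Gamma$ into $r=r(E)$ arcs of diameter at most $\dist(E,\Gamma)/2$.
One of them, say $A$, carries at least the part $S_n/r$ of the sum $S_n$.
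Prescribe the value $\omega_n'(z_k)/\abs{\omega_n'(z_k)}$ at each node in $A$, and the value $0$ at the other nodes.
By the Rudin--Carleson theorem, transferred by the Riemann map of $G$, these values are taken by some $g\in A(G)$ of norm at most $1$.
If $Q$ is a sufficiently good polynomial approximation to $g$, then $P=Q+L_n(g-Q)$ takes the same values and has norm at most $2$.

For $z\in E$ and $a,z_k\in A$ we have $\re\frac{z-a}{z-z_k}\geq\frac12$.
Hence
\[
\abs{L_nP(z)}=\abs{\omega_n(z)}\,\abs[\Big]{\sum_{z_k\in A}\frac1{\abs{\omega_n'(z_k)}(z-z_k)}}\geq\frac{\abs{\omega_n(z)}S_n}{2r\abs{z-a}}.
\]
By \eqref{eq:equil}, $\log\abs{\omega_n(z)}$ is $n$ times the error of a Riemann sum for $\log\abs{z-\gamma(t)}$.
Its modulus is therefore at most the total variation of this function, which is at most $\ell(\Gamma)/\dist(z,\Gamma)$.
This proves \eqref{eq:hump}.

Let compact sets $E_j$ exhaust $G$, and let $\norm{L_n}$ denote the norm of $L_n$ on $C(\Gamma)$.
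We choose $\epsilon_j$, $n_j$, and $P_j$ inductively.
First take $0<\epsilon_j\leq2^{-j}$ with $\epsilon_j\norm{L_{n_\nu}}\leq2^{-j}$ for all $\nu<j$.
Then use \eqref{eq:hump} to find $n_j$, larger than $n_\nu$ and $\deg P_\nu$ for all $\nu<j$, and a polynomial $P_j$ of norm at most $2$ with $\epsilon_j\abs{L_{n_j}P_j}\geq j$ on $E_j$.
The function $f=\sum_j\epsilon_jP_j$ belongs to $A(G)$.
Since $L_{n_j}P_\nu=P_\nu$ for $\nu<j$, we have $\abs{L_{n_j}f}\geq j-2$ on $E_j$. \qed

\section{Good nodes on arbitrary chord-arc curves}

To prove Theorem~\ref{thm:nodes} we move the nodes within their cells so that the defects cancel.
The rounding argument below is of the type used by B\'ar\'any and Grinberg \cite{BG81}.
It relies on the planar Shapley--Folkman lemma \cite{Sta69}: every point of a finite sum $\sum_k\conv C_k$, where $C_k\subset\bC$, can be written as $\sum_kx_k$ with $x_k\in\conv C_k$ for all $k$ and $x_k\in C_k$ for all but at most two $k$.

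\begin{lemma}
\label{lem:round}
For $0\leq k<n$ let $C_k\subset\{\abs z\leq r_k\}$ satisfy $0\in\conv C_k$.
Then there are $x_k\in C_k$ such that, for every interval $I$ of indices,
\[
\abs[\Big]{\sum_{k\in I}x_k}\lesssim\log(2+\#I)\max_{k\in I}r_k.
\]
\end{lemma}

\begin{proof}
Start with $x_k=0$, and call $k$ unfinished as long as $x_k\notin C_k$.
Process the dyadic intervals $D$, intersected with $[0,n)$, in order of increasing length.
In each $D$ apply the Shapley--Folkman lemma to the unfinished indices, keeping the sum of their values fixed.
Afterwards $\sum_{k\in D}x_k=0$, and at most two indices in $D$ are unfinished.
At the very end, give the remaining unfinished indices arbitrary values in $C_k$.

Once $D$ has been processed, at most two of its terms change.
So finally $\abs{\sum_{k\in D}x_k}\leq4\max_{k\in D}r_k$.
Every interval $I$ is a disjoint union of $O(\log(2+\#I))$ dyadic intervals.
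\end{proof}

\begin{lemma}
\label{lem:choice}
For every $n\geq10$ there are admissible nodes such that, for every set $I$ of cyclically consecutive indices,
\begin{equation}
\label{eq:choice}
\abs[\Big]{\sum_{k\in I}(b_k-z_k)}\lesssim\log(2+\#I)\max_{k\in I}\ell_k.
\end{equation}
\end{lemma}

\begin{proof}
Write $\gamma_k(\theta)=\gamma((k+\theta)/n)$ for $0\leq k<n$ and $\theta\in[-\frac12,\frac12)$.
We look for nodes $z_k=\gamma_k(\theta_k)$.
Let
\[
E_-=[-\tfrac12,-\tfrac25),\qquad E_0=[0,\tfrac1{10}),\qquad E_+=[\tfrac25,\tfrac12).
\]
Two consecutive nodes can violate admissibility only if $\theta_k\in E_+$ and $\theta_{k+1}\in E_-$.
The functions $\xi_\pm=(10\cdot\1_{E_\pm}-1)/9$ have mean zero, equal $1$ on $E_\pm$, and equal $-1/9$ elsewhere.
In what follows, terms that involve an index outside $[0,n)$ are omitted.

Given the $\theta_k$ with even $k$, define for odd $k$
\[
\pi_k=1+\xi_+(\theta_{k-1})(\1_{E_0}-\1_{E_-})+\xi_-(\theta_{k+1})(\1_{E_0}-\1_{E_+}).
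\]
This is a probability density.
It vanishes on $E_-$ if $\theta_{k-1}\in E_+$, and it vanishes on $E_+$ if $\theta_{k+1}\in E_-$.
The corresponding barycentre is
\[
\tilde b_k=\int\gamma_k\pi_k\dif\theta=b_k+\xi_+(\theta_{k-1})u_k+\xi_-(\theta_{k+1})u_k',
\]
where $u_k$ and $u_k'$ do not depend on the $\theta$'s and have modulus at most $\ell_k$.
For even $k$ put
\[
X_k(\theta)=\gamma_k(\theta)-b_k+\xi_+(\theta)u_{k+1}+\xi_-(\theta)u'_{k-1}.
\]
This function has mean zero and modulus $\lesssim\ell_k$.

In finite dimensions, the mean of a bounded function lies in the convex hull of its range.
So we can choose the $\theta_k$ with even $k$ by Lemma~\ref{lem:round}, taking $C_k$ to be the range of $X_k$ for even $k$ and $\{0\}$ for odd $k$.
This fixes the densities $\pi_k$.
We then choose the $\theta_k$ with odd $k$ in the same way, using the sets
\[
C_k=\{\gamma_k(\theta)-\tilde b_k:\pi_k(\theta)>0\}.
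\]
For an interval $I\subset[0,n)$ we have
\[
\sum_{k\in I}(z_k-b_k)=\sum_{k\in I\text{ even}}X_k(\theta_k)+\sum_{k\in I\text{ odd}}(z_k-\tilde b_k)+O\big(\max_{k\in I}\ell_k\big),
\]
where the error comes from the two ends of $I$.
This gives \eqref{eq:choice}, since a cyclic interval is a union of at most two such intervals.

By the choice of the $\pi_k$, all consecutive pairs of nodes are separated as required, except possibly the pair $(n-1,0)$.
Resetting $\theta_0=0$ separates $z_0$ from both its neighbours and preserves \eqref{eq:choice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodes}]
Use the nodes of Lemma~\ref{lem:choice} for $n\geq10$, and the Fej\'er points for smaller $n$.
By \eqref{eq:choice} and \eqref{eq:qs}, these nodes are $(M,CM^{-\alpha}\log(2+2M))$-balanced whenever $n\geq20M$.
Given $p$ and $w$, we take $M$ large and obtain \eqref{eq:MZ} from Lemma~\ref{lem:balanced}, the finitely many small $n$ being harmless as before.
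The argument of Section~\ref{sec:cons} then applies unchanged.

To bound the Lebesgue constants, let $x\in\Gamma_j$.
Consider the indices $k$ on one side of $j$ with $2^m\leq d(j,k)<2^{m+1}$, where $m\geq1$.
By \eqref{eq:annuli}, the sequence $1/(x-z_k)$ has size and total variation $\lesssim1/\ell(A_m)$ over this range.
By \eqref{eq:choice} and \eqref{eq:annuli}, the partial sums of $b_k-z_k$ are $\lesssim m2^{-\alpha m}\ell(A_m)$.
Summation by parts gives
\[
\abs{U(x)}\lesssim\sum_{m\geq1}m2^{-\alpha m}\lesssim1.
\]
Now \eqref{eq:omega} and \eqref{eq:annuli} yield
\[
\sum_k\frac{\abs{\omega(x)}}{\abs{\omega'(z_k)}\abs{x-z_k}}\lesssim1+\sum_{d(j,k)\geq2}\frac{\ell_k}{\rho_{jk}}\lesssim\log n.\qedhere
\]
\end{proof}

\end{document}
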